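\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\CX}{\mathcal X}
\newcommand{\hh}{\mathrm h}
\newcommand{\Ho}{\operatorname{H}}

\begin{document}

\title[Brake orbits and the nonlinear Maslov index]{From $n+1$ brake
orbits to infinitely many via the nonlinear Maslov index}
\author{Claude}
\date{Autonomous unpublished manuscript}

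\subjclass[2020]{37J46, 53D12, 58E05}
\keywords{Brake orbits, star-shaped hypersurfaces, Hofer--Zehnder
conjecture, Smith theory}

\begin{abstract}
Brake orbits are the closed orbits of a reversible Hamiltonian system
which are preserved by time reversal. We prove a Hofer--Zehnder type
theorem for these orbits, in all dimensions and with no convexity or
index assumption: a centrally symmetric reversible star-shaped
hypersurface in $\R^{2n}$ with $n+1$ strongly non-degenerate brake
orbits, $n$ of them centrally symmetric, has infinitely many brake
orbits. When the hypersurface is even in each degree of freedom, one
non-degenerate brake orbit off the coordinate axes is enough. This
establishes the ``$n$ or infinitely many'' alternative for brake
orbits on non-degenerate hypersurfaces of the latter type, and on
centrally symmetric $\sqrt3$-pinched ones.
\end{abstract}

\maketitle
\tableofcontents

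\section{Introduction and main results}

\subsection{Introduction}
This paper is concerned with the number of brake orbits on a
star-shaped energy hypersurface in $\R^{2n}$. We show that, in the
presence of symmetry, one brake orbit beyond the expected $n$ forces
infinitely many, whether or not the hypersurface is convex.

A brake orbit of a particle in a potential well oscillates between two
points of the boundary of the well. Seifert, \cite{Se}, found one such
orbit in every analytic well homeomorphic to the $n$-ball and asked if
there are always $n$ of them. The harmonic oscillator with pairwise
incommensurable frequencies has exactly $n$. Both the notion and the
question make sense for every hypersurface invariant under time
reversal. For convex centrally symmetric hypersurfaces the lower bound
$n$ was proved by Liu and Zhang, \cite{LZ2}, following
\cite{LZZ,LZ1}. They also conjectured that the number of brake orbits
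on a convex hypersurface is either $n$ or infinite. This is the
reversible counterpart of the Hofer--Zehnder conjecture for Reeb
flows, which is usually stated for all star-shaped hypersurfaces; see
\cite{CGG1,CGG2}. Neither statement formally implies the other, since
finiteness of the set of brake orbits does not limit the number of
the remaining closed orbits.

For $n=2$ one can use global surfaces of section; see
\cite{FK}. In higher dimensions, the strongest result known to us is
in \cite{RO}: a centrally symmetric, real dynamically convex
hypersurface, all of whose chords are non-degenerate, carries exactly
$n$ or infinitely many brake orbits. For recent lower bounds we refer
to \cite{MS}. In \cite{RO}, as in the work on closed orbits in
\cite{CGG1,CGG2}, the convexity hypothesis is a lower bound on the
indices of all orbits.

Our main results, Theorems \ref{thm:even} and \ref{thm:uncond},
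require no index bounds. Non-degeneracy is imposed only on the orbits
named in the statements. The price is that $n$ centrally symmetric
orbits must be available from the outset. This is automatic, e.g., for
potentials which are even in each variable, and for pinched
hypersurfaces.

The proof is based on a variant of Givental's nonlinear Maslov index,
\cite{Gi}. To the time-$t$ flow we assign a graded module of rank one
over $\F_2[\hh]$. Let $\nu(t)$ be the degree of its free generator and
$\ell(t)$ the dimension of its torsion. The general scheme, in which a
uniform bound is played against a Smith inequality, is due to
Shelukhin, \cite{Sh}; it was carried out with generating functions on
projective spaces by Allais, \cite{Al}. From \cite{CGG1} we take the
observation that a bounded function obeying a Smith inequality is
constant on arbitrarily long intervals. Doubling of chords is used for
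a similar purpose in \cite{RO}.

Convexity is replaced by two facts. First, the growth of $\ell$ under
doubling controls the error in a doubling formula for $\nu$ (Lemma
\ref{lem:smith}). Hence, on the long intervals just mentioned, $\nu$
jumps at every half-period of every non-degenerate centrally symmetric
orbit. Second, $\nu$ can grow by at most $n$ in a short time, and when
it does grow by $n$ the torsion vanishes (Proposition
\ref{prop:torsion}). With $n$ symmetric orbits this extreme case
occurs, and there is no room left for further orbits.

\subsection{Main results: brake orbits without convexity}
Let $\Sigma\subset\R^{2n}=\C^n$, $n\geq2$, be a smooth closed
hypersurface which bounds a star-shaped domain and is transverse to
the radial vector field.

\begin{Definition}
The hypersurface $\Sigma$ is \emph{even} if it is invariant under
$z\mapsto\bar z$ and $z\mapsto -z$. It is \emph{unconditional} if, in
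addition, it is invariant under each of the $n$ maps changing the sign
of one coordinate $z_j$. A \emph{brake orbit} is a closed
characteristic $x\subset\Sigma$ which meets $\R^n$. It is
\emph{symmetric} if $-x=x$.
\end{Definition}

Orbits are regarded as subsets of $\Sigma$, so iterates are not
counted. Non-degeneracy is defined in Section \ref{sec:conv}. It
refers to chords with ends on $\R^n$ and follows from the usual
non-degeneracy of a closed orbit; ``strongly'' means that it holds for
all iterates.

\begin{Theorem}
\label{thm:even}
Let $\Sigma$ be an even star-shaped hypersurface with $n+1$ strongly
non-degenerate brake orbits, at least $n$ of which are symmetric. Then
$\Sigma$ carries infinitely many brake orbits.
\end{Theorem}

An unconditional hypersurface meets the $n$ complex coordinate axes in
$n$ symmetric brake orbits, which we call \emph{axial}. In the next
theorem they are allowed to be degenerate.

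\begin{Theorem}
\label{thm:uncond}
An unconditional star-shaped hypersurface with a non-degenerate,
non-axial brake orbit carries infinitely many brake orbits.
\end{Theorem}

Let us say that $\Sigma$ is \emph{$\sqrt3$-pinched} if it lies in the
ball $|z|\leq R$ and all its tangent hyperplanes are at distance at
least $r$ from the origin, where $R<\sqrt3\,r$.

\begin{Corollary}
\label{cor:dichotomy}
Let $\Sigma$ be a star-shaped hypersurface which is unconditional, or
is even and $\sqrt3$-pinched. If all its brake orbits are strongly
non-degenerate, then their number is either $n$ or infinite.
\end{Corollary}

\begin{Example}
Write $z=q+ip$. Let $U(q)$ be a potential which is even in each $q_j$,
and assume that the well $\{U\leq E\}$ is compact, contains the
origin, and that $\langle q,\nabla U\rangle+2(E-U)>0$ on it. Then
$\{|p|^2/2+U=E\}$ is star-shaped and unconditional. Thus one
non-degenerate brake orbit off the axes forces infinitely many brake
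orbits of energy $E$. This applies, at every positive energy, to the
non-convex potential $U=\log\big(1+\sum q_j^2/a_j^2\big)$.
\end{Example}

\begin{Remark}
We do not settle the alternative for all star-shaped hypersurfaces, or
even for all even ones. For non-degenerate even hypersurfaces, Theorem
\ref{thm:even} leaves open exactly the case of fewer than $n$
symmetric orbits; see Remark \ref{rmk:final}.
\end{Remark}

\section{Conventions and notation}
\label{sec:conv}
All homology groups have coefficients in $\F_2$, and
$\langle\,,\rangle$ stands for the real inner product on $\C^n$ or on
$L^2$. The unit sphere of a Euclidean space $V$ is denoted by $S(V)$.

From now on $\Sigma$ is even. Let $H$ be the positively homogeneous
function of degree two with $\Sigma=\{H=1\}$. It is smooth away from
the origin, and $\nabla H$ is globally Lipschitz. The characteristics
of $\Sigma$ are the trajectories of $\dot z=i\nabla H(z)$. If $z(s)$
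is a trajectory, then so are $\bar z(-s)$ and $-z(s)$.

A \emph{chord} of time $t>0$ is a trajectory $z\colon[0,t]\to\Sigma$
with both ends in $\R^n$. A \emph{twisted chord} has $z(0)\in\R^n$ and
$z(t)\in i\R^n$. A \emph{Jacobi field} along either one is a solution
of the linearized equation with the same boundary conditions. By
homogeneity, $z$ itself is a Jacobi field. We call $z$
\emph{non-degenerate} if it spans the space of Jacobi fields.

Reflecting a chord or a twisted chord of time $t$ at its endpoint, we
obtain a chord of time $2t$. Jacobi fields extend in the same way.
Hence the original chord is non-degenerate whenever its double is.

Every chord lies on a brake orbit $x$. Such an orbit has exactly two
real points, separated by its half-period $B_x$. Thus $x$ carries two
chords of time $jB_x$ for each $j\in\N$. The orbit is
\emph{non-degenerate} if the two chords with $j=1$ are, and
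\emph{strongly non-degenerate} if all its chords are. On a symmetric
orbit the real points are opposite and $z(s+B_x)=-z(s)$. It follows
that such an orbit carries one pair $\pm z$ of twisted chords of time
$jB_x/2$ for every odd $j$. All twisted chords arise in this way.

\emph{For the rest of the paper we assume that $\Sigma$ has finitely
many brake orbits.} The elements of the discrete set
$\{0\}\cup\bigcup_x B_x\Z$ are called \emph{critical} times, and all
other real numbers \emph{regular}. We fix $\epsilon_0>0$ with
$\epsilon_0\leq B_x$ for all $x$. If $t$ is regular, then so is $t/2$,
and there are no twisted chords of time $t/2$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Index and torsion of a free involution}
\label{sec:index}
Let $Y$ be a space with a free involution. We assume that $Y$ has
finite-dimensional homology and is equivariantly homotopy equivalent
to an open subset of a sphere, invariant under the antipodal map. Let
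$C(Y)$ be the augmented singular complex of $Y$, graded so that
$k$-simplices have degree $k+1$ and the empty simplex $\mathbf 1$ has
degree zero. Set
\[
b(Y)=\dim\Ho_*(C(Y))\quad\text{and}\quad
M_d(Y)=\mathbb H^{-d}(\Z_2;C(Y)).
\]
The hypercohomology $M(Y)$ is computed by the complex $C(Y)[[\hh]]$
with differential $\partial+\hh(1+g)$, where $g$ is the involution and
$\hh$ has degree $-1$. There are exact sequences of
$\F_2[\hh]$-modules
\begin{gather}
\label{eq:seq1}
0\to\F_2[\hh]\cdot\mathbf 1\to M_*(Y)\to\Ho_{*-1}(Y/\Z_2)\to0,\\
\label{eq:seq2}
\cdots\to M_{d+1}(Y)\xrightarrow{\ \hh\ }M_d(Y)\to\Ho_d(C(Y))\to
M_d(Y)\xrightarrow{\ \hh\ }\cdots.
\end{gather}
For \eqref{eq:seq1}, note that the singular chains form a free
$\F_2[\Z_2]$-complex, so its hypercohomology is the homology of the
invariant chains, and that invariant $0$-chains have zero
augmentation.

Thus $M(Y)$ is finitely generated of rank one, and $\mathbf 1$ is not
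a torsion element. Let $\iota(Y)$ be the largest degree of a
non-torsion element, and let $\ell(Y)$ be the dimension of the torsion
submodule. We will use the following properties.

\smallskip
(a) \emph{The number $\iota(Y)$ is the rank of the map
$\Ho_*(Y/\Z_2)\to\Ho_*(\R\PP^\infty)$, and $\ell(Y)$ is the dimension
of its kernel.} Indeed, map $Y$ equivariantly to a sphere $S$. The
module $M(S)$ is free and $\mathbf 1\mapsto\mathbf 1$. Hence the
kernel of $M(Y)\to M(S)$ is the torsion, and \eqref{eq:seq1} applies.
Equivalently, $\iota(Y)$ is the least $k$ such that the $k$th power of
the class of the covering $Y\to Y/\Z_2$ vanishes. So $\iota$ does not
decrease under equivariant maps and is subadditive for covers by
invariant open sets.

\smallskip
(b) \emph{We have $b(Y)=1+2k$, where $k$ is the number of cyclic
summands of the torsion.} This follows from \eqref{eq:seq2}. In
particular, $\ell(Y)=0$ if and only if $Y$ is a homology sphere, whose
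dimension is then $\iota(Y)-1$. If $\hh^c$ annihilates the torsion,
then $\ell(Y)\leq c\,b(Y)$.

\smallskip
(c) \emph{An equivariant map between homology spheres with the same
$\iota$ is a homology isomorphism.} For it induces an isomorphism of
the modules $M$, and \eqref{eq:seq2} applies.

\subsection{The dual action functional}
\label{sec:dual}
We use Clarke's dual action with the quadratic shift which makes it
applicable to star-shaped hypersurfaces; cf.\ \cite{BLMR,Vi}. Fix
$\rho_0>0$ such that $\rho_0\nabla H$ is $\pi/2$-Lipschitz. A
\emph{profile} is a step function
$\rho\colon[0,a]\to(-\rho_0,\rho_0)$, where $a>0$ is not an integer.
Its \emph{time} is $t(\rho)=\int_0^a\rho$.

Let $\Lambda=-i\,d/ds+\pi$ act in $L^2([0,a];\C^n)$ with the boundary
conditions $z(0),z(a)\in\R^n$. This operator is self-adjoint and
invertible. Its eigenvectors are $e^{i\pi js/a}\xi$ with $j\in\Z$ and
$\xi\in\R^n$, and the eigenvalues are $\pi(1+j/a)$. Let $K_s^*$ be the
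Legendre transform of the strongly convex function
$K_s(z)=\rho(s)H(z)+\pi|z|^2/2$, and set
\[
\Psi_\rho(u)=\int_0^aK_s^*(u(s))\,ds
-\tfrac12\langle\Lambda^{-1}u,u\rangle,
\qquad Y_\rho=\{\Psi_\rho<0\}.
\]
The functional is even and homogeneous of degree two, and
$u\mapsto-u$ acts freely on $Y_\rho$. We have
$Y_\rho\subset Y_{\rho'}$ when $\rho\leq\rho'$. A point $u$ is
critical if and only if $z=\Lambda^{-1}u$ solves
$\dot z=i\rho\nabla H(z)$. Hence non-zero critical points exist
exactly when $t(\rho)$ is critical. For the constant profile $t/a$ we
write $Y_{a,t}$.

The functional $\Psi_0$ is a quadratic form. It is non-positive on the
span $V_0$ of the eigenvectors with eigenvalues in $(0,\pi]$, and
positive on $V_0^\perp$. Its kernel consists of the real constant
functions, and
\[
\dim V_0=N(a):=n\lceil a\rceil .
\]

Next, we recall the finite-dimensional reduction; cf.\ \cite{EH,Vi}.
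Let $V$ be the span of the eigenvectors with eigenvalues in
$(0,2\pi]$. The function $K_s^*$ is strongly convex with constant
$2/(3\pi)$, while $\Lambda^{-1}\leq1/(2\pi)$ on $V^\perp$. So
$\Psi_\rho$ is strongly convex on every affine space $v+V^\perp$,
$v\in V$. Let $\psi_\rho(v)$ be its minimum there. The function
$\psi_\rho$ is $C^{1,1}$ and homogeneous of degree two, and its
critical points correspond to those of $\Psi_\rho$. By uniqueness, the
minimizer depends on $v$ equivariantly with respect to all orthogonal
symmetries of $\Psi_\rho$ preserving $V$. Thus $Y_\rho$ is
equivariantly homotopy equivalent to $\{\psi_\rho<0\}\cap S(V)$.

\begin{Lemma}
\label{lem:invariance}
If $\rho\leq\rho'$ and the interval $[t(\rho),t(\rho')]$ contains no
critical time, then $Y_\rho\subset Y_{\rho'}$ is an equivariant
homotopy equivalence. For $0<t<\epsilon_0$, the same is true of
$S(V_0)\subset Y_{a,t}$.
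\end{Lemma}

\begin{proof}
By Euler's identity, a critical point of $\psi|_{S(V)}$ on the zero
level is a critical point of $\psi$. Hence, along the segment from
$\rho$ to $\rho'$, we have a monotone family of functions on $S(V)$
with zero as a regular value. This proves the first assertion.

It now suffices to prove the second one for very small $t$. Join
$\kappa|z|^2/2\leq H$ to $H$ by a segment of Hamiltonians, where
$\kappa>0$ is small. A trajectory starting at $q\in\R^n\setminus\{0\}$
satisfies $\frac{d}{ds}\langle z(s),iq\rangle>0$ at $s=0$. So, by
compactness, none of these Hamiltonians has a chord of time $t$, and
the previous argument reduces the claim to $H=\kappa|z|^2/2$. In that
case $\Psi$ is a quadratic form with maximal negative subspace $V_0$.
\end{proof}

Two uniformly close profiles $\rho,\rho'$ on $[0,a]$ are both
dominated by $\rho+\delta$ with $\delta>0$ small. Subdividing a
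segment, we conclude that the spaces $Y_\rho$ with the same $a$ and
the same regular time are connected by a chain of inclusions which are
equivariant homotopy equivalences. We call this a \emph{zigzag}. It
can be carried out simultaneously for a pair of profiles
$\rho\leq\tilde\rho$.

Consider now constant profiles with $a$ fixed. The derivative of
$\psi_{t/a}(v)$ in $t$ is $-\frac1a\int H(\nabla K^*(u))<0$, where $u$
is the minimizer. Therefore, the equation $\psi_{f(v)/a}(v)=0$
defines, in the range of times under consideration, a $C^1$-function
$f$ on a part of $S(V)$, and $Y_{a,t}$ is equivalent to its sublevel
set. The critical points of $f$ with value $t>0$ correspond to the
chords of time $t$. At such a point $u$ is continuous and nowhere
zero. The implicit function theorem in $C^0$ then shows that $f$ is
smooth nearby. The kernel of its Hessian is the space of Jacobi fields
modulo $z$. Thus, for a critical time $t>0$ and nearby $t_-<t<t_+$,
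\begin{equation}
\label{eq:morse}
\dim\Ho_*(Y_{a,t_+},Y_{a,t_-})=\sum_z\beta_a(z).
\end{equation}
Here the sum is over the chords of time $t$, and $\beta_a(z)<\infty$
is the dimension of the local homology of $f$. For a non-degenerate
chord, $\beta_a(z)=1$.

The construction has a twisted version, with the boundary conditions
$z(0)\in\R^n$, $z(a)\in i\R^n$ and with $a\notin\Z+\frac12$. Then $j$
ranges over $\Z+\frac12$. We denote the resulting spaces by
$Y'_{a,t}$. They change only at the times of twisted chords, and
\eqref{eq:morse} holds for them with the sum taken over twisted
chords.

\subsection{The concatenation product}
Let $\rho_1\sharp\rho_2$ be the concatenation of two profiles of
lengths $a_1$ and $a_2$. Set $\eta(a)=\lceil a\rceil-a$. Whenever we
concatenate profiles, we require the sum of their numbers $\eta$ to be
less than one. Then $\eta$ and $N$ are additive. For $u=(u_1,u_2)$,
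set $z_k=\Lambda^{-1}u_k$, computed on $[0,a_k]$, and
\[
c_1(u_1)=z_1(a_1)\in\R^n,\qquad c_2(u_2)=z_2(0)\in\R^n.
\]

\begin{Lemma}
For some constant $\gamma>0$, depending only on $a_1$ and $a_2$,
\begin{equation}
\label{eq:concat}
\Psi_{\rho_1\sharp\rho_2}(u)=\Psi_{\rho_1}(u_1)+\Psi_{\rho_2}(u_2)
-\gamma\,|c_1(u_1)-c_2(u_2)|^2.
\end{equation}
\end{Lemma}

\begin{proof}
On the long interval, $\Lambda^{-1}u=(z_1+w_1,z_2+w_2)$, where
$w_1=e^{-i\pi s}\xi_1$ and $w_2=e^{i\pi(a_2-s)}\xi_2$ with $\xi_k$
real. Continuity at the junction means that $w_1(a_1)$ and $w_2(0)$
have the same imaginary part $y$ and that
\[
c_1-c_2=(\cot\pi a_1+\cot\pi a_2)\,y.
\]
Integration by parts gives
$\langle w_1,\Lambda z_1\rangle+\langle w_2,\Lambda z_2\rangle
=-\langle y,c_1-c_2\rangle$. Hence \eqref{eq:concat} holds with
$1/\gamma=-2(\cot\pi a_1+\cot\pi a_2)$. This number is positive since
$\eta(a_1)+\eta(a_2)<1$.
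\end{proof}

By \eqref{eq:concat}, the formula
$(u_1,u_2,\lambda)\mapsto((1-\lambda)u_1,\lambda u_2)$ defines an
equivariant map from the join $Y_{\rho_1}*Y_{\rho_2}$ to
$Y_{\rho_1\sharp\rho_2}$. Joining singular simplices, we obtain
equivariant chain maps
$C(Y_{\rho_1})\otimes C(Y_{\rho_2})\to C(Y_{\rho_1\sharp\rho_2})$,
which are associative and commute with inclusions. Together with the
cup product in group cohomology, they yield an associative,
$\F_2[\hh]$-bilinear product
\[
M_d(Y_{\rho_1})\otimes M_{d'}(Y_{\rho_2})\to
M_{d+d'}(Y_{\rho_1\sharp\rho_2}),
\qquad \mathbf 1\cdot\mathbf 1=\mathbf 1.
\]
It is a real analogue of the projective join from \cite{Gi,Al}. A
product of non-torsion elements is non-torsion, and a product with a
torsion factor is torsion.

\begin{Lemma}
\label{lem:stab}
Let $0$ be the zero profile of length $a_1$, and let $V_0$ be the
corresponding subspace. The join map
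$S(V_0)*Y_\rho\to Y_{0\sharp\rho}$ is defined and is a homology
isomorphism.
\end{Lemma}

\begin{proof}
Set $Q(u_1)=\Psi_0(u_1)-\gamma|c_1(u_1)|^2$. For a real constant $\xi$
we have $c_1(\pi\xi)=\xi$. Hence $Q$ is negative definite on $V_0$.
This subspace is maximal negative, because $\Psi_0$ has index
$\dim V_0-n$ and differs from $Q$ by a form of rank $n$. Thus
$S(V_0)\subset\{Q<0\}$ is a homotopy equivalence.

The shear $(u_1,u_2)\mapsto(u_1+\tau\pi c_2(u_2),u_2)$, where
$\tau\in[0,1]$, pulls $\Psi_{0\sharp\rho}$ back to
\[
\Psi_0(u_1)+\Psi_\rho(u_2)-\gamma|c_1(u_1)-(1-\tau)c_2(u_2)|^2.
\]
This function is negative on $S(V_0)*Y_\rho$ for every $\tau$. Taking
$\tau=1$, we may therefore replace the target by
$Z=\{Q(u_1)+\Psi_\rho(u_2)<0\}$. Cover $Z$ by its open subsets where
$Q<0$ and where $\Psi_\rho<0$. Scaling the other variable to zero
retracts them onto $\{Q<0\}$ and $Y_\rho$, and their intersection is
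$\{Q<0\}\times Y_\rho$. Comparing Mayer--Vietoris sequences finishes
the proof.
\end{proof}

The generator of $M(S(V_0))$ identifies $C(S(V_0))$, in the derived
category of $\F_2[\Z_2]$-modules, with $\F_2$ placed in degree
$N(a_1)$. Hence, by the lemma, multiplication by this generator is an
isomorphism
\begin{equation}
\label{eq:unit}
M_*(Y_\rho)\xrightarrow{\ \cong\ }M_{*+N(a_1)}(Y_{0\sharp\rho}).
\end{equation}
Any two lengths can be brought to a common one by such an extension:
take a larger length with a larger $\eta$. Using also zigzags, we see
that the numbers
\[
\nu(t)=\iota(Y_\rho)-N(a),\qquad \ell(t)=\ell(Y_\rho),\qquad
b(t)=b(Y_\rho)
\]
and, up to a shift of degree, the module $M(t)=M(Y_\rho)$ depend only
on the regular time $t=t(\rho)$. The same applies to the ranks of the
maps induced by inclusions in reduced homology. In particular, the
left-hand side of \eqref{eq:morse} is independent of $a$; we denote it
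by $\beta(t)$. The functions $\nu$, $\ell$, $b$ are locally constant
and $\nu$ is non-decreasing. By Lemma \ref{lem:invariance},
$\nu=\ell=0$ on $(0,\epsilon_0)$.

For regular $t_1$, $t_2$ and $t_1+t_2$ we have Givental's inequalities
\begin{equation}
\label{eq:quasi}
\nu(t_1)+\nu(t_2)\leq\nu(t_1+t_2)\leq\nu(t_1)+\nu(t_2)+n.
\end{equation}
The first one is given by the product. For the second, note that by
\eqref{eq:concat} the space $Y_{\rho_1\sharp\rho_2}$ is covered by the
open sets where $\Psi_{\rho_1}<0$, where $\Psi_{\rho_2}<0$ and where
$c_1\neq c_2$. These map equivariantly to $Y_{\rho_1}$, $Y_{\rho_2}$
and $\R^n\setminus\{0\}$, and (a) applies.

The next result is in the spirit of the bound on the boundary depth by
the spectral norm, \cite{KS}. We will need its exact constant.

\begin{Proposition}
\label{prop:torsion}
Let $0<\epsilon<\epsilon_0$. Assume that $t-\epsilon$ and all points
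of $[t,t+\epsilon]$ are regular, and set $k=\nu(t)-\nu(t-\epsilon)$.
Then $k\leq n$, and $\hh^{n-k}$ annihilates the torsion of $M(t)$.
\end{Proposition}

\begin{proof}
The time $\epsilon-t$ is regular. Set $c=-\nu(t)-\nu(\epsilon-t)$. The
first inequality in \eqref{eq:quasi} gives $c\geq0$. The second one,
applied to $\epsilon-t$ and $t-\epsilon+\delta$ with $\delta>0$ small,
gives $0\leq\nu(\epsilon-t)+\nu(t-\epsilon)+n$. Thus
$0\leq c\leq n-k$, and it is enough to show that $\hh^c$ annihilates
the torsion.

Pick profiles $\rho$ and $\rho'$ with times $t$ and $\epsilon-t$, both
with $\eta<1/3$. Let $\alpha\in M(Y_\rho)$ and
$\alpha'\in M(Y_{\rho'})$ be non-torsion elements of the largest
degree. The profiles $\rho\sharp\rho'$ and $\rho'\sharp\rho$ have time
$\epsilon$, so their modules are free. If $e$ is the generator of
$M(Y_{\rho\sharp\rho'})$, then $\alpha\alpha'=\hh^ce$ for degree
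reasons. If $\zeta\in M(Y_\rho)$ is a torsion element, then
$\alpha'\zeta=0$, being a torsion element of a free module. Therefore,
\[
e\cdot\hh^c\zeta=(\alpha\alpha')\zeta=\alpha(\alpha'\zeta)=0.
\]

It remains to see that multiplication by $e$ is injective. Connect
$\rho\sharp\rho'$ by a zigzag to the constant profile $\sigma$ of the
same length and of time $\epsilon$. Since $t+\epsilon$ is regular, a
sufficiently fine zigzag remains one after concatenation with $\rho$.
So we may take for $e$ the generator of $M(Y_\sigma)\cong M(S(V_0))$.
Then the multiplication is the isomorphism \eqref{eq:unit} followed by
the map induced by $Y_{0\sharp\rho}\subset Y_{\sigma\sharp\rho}$. The
latter is an isomorphism by Lemma \ref{lem:invariance}.
\end{proof}

\subsection{Iterated chords}
We now compare the invariants at different scales of time. The first
lemma combines a bound on the length of bars, cf.\ \cite{GS}, with the
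argument of Gromoll and Meyer, \cite{GM2}.

\begin{Lemma}
\label{lem:bounded}
The function $\ell$ is bounded on the set of positive regular times.
\end{Lemma}

\begin{proof}
By Proposition \ref{prop:torsion} with small $\epsilon$ and by (b), we
have $\ell\leq nb$. So it suffices to bound $b$.

Let $H\geq\kappa|z|^2/2$, and let $t>0$ be regular. Pick a constant
profile $\sigma$ whose time $T$ lies in $(\pi/\kappa,\pi/\kappa+1)$
and is such that $t+T$ is regular. We have
$K^*(u)\leq|u|^2/(2\pi+2\sigma\kappa)$. Hence $\Psi_\sigma$ is
negative on the unit sphere of the subspace $V_1\supsetneq V_0$
obtained by adding the eigenvectors with $j=1$. The composition
\[
S(V_0)*Y_\rho\to Y_{0\sharp\rho}\subset Y_{\sigma\sharp\rho},
\qquad t(\rho)=t,
\]
factors through $S(V_1)*Y_\rho$ and so is null-homotopic. By Lemma
\ref{lem:stab}, the inclusion from time $t$ to time $t+T$ is zero in
reduced homology. Therefore, $b(t)$ is at most the sum of $\beta(t')$
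over the critical times $t'\in(t,t+T)$. The number of these times is
bounded, as is the number of chords of a given time. Thus we only need
to bound the numbers $\beta_a(z)$.

Fix a real point $q$ of a brake orbit $x$, and let $z^j$ be the chord
of time $jB_x$ starting at $q$. Let $P$ be the linearization at $q$ of
the time-$2B_x$ flow. By reflection, the Jacobi fields along $z^j$
correspond to the vectors in $\R^n\cap\ker(P^j-1)$. Let $m$ be a
common multiple of the orders of the roots of unity in the spectrum of
$P$. Then $z^j$ and $z^{j_0}$ have the same nullity, where
$j_0=\gcd(j,m)$.

Set $d=j/j_0$. Extension by repeated reflection maps $L^2[0,a/d]$ into
$L^2[0,a]$. It commutes with $\Lambda$ and, for a fixed constant value
of the profile, with $\nabla\Psi$, and it respects the splitting
$V\oplus V^\perp$. Hence the function $f$ for length $a/d$ is, up to
the factor $d$, the restriction of the function $f$ for length $a$ to
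a subsphere to which its gradient is tangent. At $z^j$ this subsphere
contains the null space of the Hessian. In this situation the two
local homology groups agree up to a shift of degree,
\cite[Lemma 7]{GM1}. So
\[
\beta_a(z^j)=\beta_{a/d}(z^{j_0})\leq\beta(j_0B_x),
\]
and $j_0B_x$ takes finitely many values.
\end{proof}

\begin{Lemma}
\label{lem:smith}
For a regular time $t>0$, set $Y=Y_{a,t}$, $Y^+=Y_{a/2,t/2}$ and
$Y^-=Y'_{a/2,t/2}$. Then
\[
\ell(t)-\ell(t/2)\geq\ell(Y^-)
+\big|\iota(Y)-\iota(Y^+)-\iota(Y^-)\big|.
\]
\end{Lemma}

\begin{proof}
The involution $Ru(s)=\bar u(a-s)$ commutes with $\Lambda$, and both
$R$ and $-R$ preserve $\Psi$. If $Ru=\pm u$, then $\Lambda^{-1}u$ is
real, respectively imaginary, at $s=a/2$. So on the two eigenspaces of
$R$ the functional $\Psi$ is twice the functional defining $Y^\pm$.
The same holds for the reduced functions on $V=V^+\oplus V^-$.

Let $W\subset\PP(V)$ and $W^\pm\subset\PP(V^\pm)$ be the subsets of
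the real projective spaces where the reduced functions are negative.
The fixed point set of $R$ in the pair $(\PP(V),W)$ is the disjoint
union of the pairs $(\PP(V^\pm),W^\pm)$. By (a),
\[
\dim\Ho_*(W)=\ell(Y)+\iota(Y),\qquad
\dim\Ho_*(\PP(V),W)=\ell(Y)+\dim V-\iota(Y),
\]
and similarly for $W^\pm$. By the Smith inequality,
\cite[Chap.\ III]{Br}, the total homology of a space or a pair with an
involution is at least as large as that of its fixed point set.
Applying this to $W$ and to $(\PP(V),W)$, we obtain
\[
\ell(Y)-\ell(Y^+)-\ell(Y^-)\geq
\pm\big(\iota(Y)-\iota(Y^+)-\iota(Y^-)\big).\qedhere
\]
\end{proof}

\section{Proofs of the main results}
We prove the two theorems together, by deriving a contradiction from
the standing assumption that there are finitely many brake orbits. In
the setting of Theorem \ref{thm:even}, let $\CX$ consist of the
symmetric orbits among the given $n+1$. In the setting of Theorem
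\ref{thm:uncond}, let $\CX$ consist of the axial orbits. In both cases
$|\CX|\geq n$.

\smallskip
\emph{Step 1.} By Lemma \ref{lem:bounded}, the function $\ell$ attains
its maximum $\ell_{\max}$ over positive regular times on some open
interval $I\subset(0,\infty)$ free of critical times. By Lemma
\ref{lem:smith}, $\ell(t)\geq\ell(t/2)$. Therefore,
\begin{equation}
\label{eq:stable}
\ell(t)=\ell_{\max}\quad\text{for all regular }t\in2^rI
\text{ and all }r\geq0.
\end{equation}
Denote by $J(t)$ the jump of $\nu$ at $t$. The goal of this step is to
show that
\begin{equation}
\label{eq:jump}
J(t)\geq\#\{x\in\CX\mid t/B_x\in\N\}\quad\text{for all }t\in2^rI.
\end{equation}

For $r=0$ the right-hand side is zero. Let $r\geq1$. Pick regular
times $t_-<t<t_+$ in $2^rI$ close to $t$, fix a large $a$, and set
$Z_\pm=Y'_{a/2,t_\pm/2}$. By \eqref{eq:stable}, the left-hand side in
Lemma \ref{lem:smith} vanishes at $t_\pm$. Hence $Z_\pm$ are homology
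spheres and
\[
J(t)=J(t/2)+\iota(Z_+)-\iota(Z_-).
\]
Let $k$ be the number of $x\in\CX$ for which $t/B_x$ is an odd
integer. Then \eqref{eq:jump} will follow by induction on $r$ from the
inequality
\begin{equation}
\label{eq:twisted}
\iota(Z_+)-\iota(Z_-)\geq k.
\end{equation}

In the setting of Theorem \ref{thm:even}, each of these $k$ orbits
carries two non-degenerate twisted chords of time $t/2$. By the
twisted version of \eqref{eq:morse} and since $Z_\pm$ are homology
spheres,
\[
2k\leq\dim\Ho_*(Z_+,Z_-)\leq2.
\]
Thus $k\leq1$. If $k=1$, the inclusion $Z_-\subset Z_+$ is not a
homology isomorphism, and $\iota(Z_+)>\iota(Z_-)$ by (c). This proves
\eqref{eq:twisted}.

In the setting of Theorem \ref{thm:uncond}, the group $\Gamma=\Z_2^n$
of sign changes acts without fixed points on the finite-dimensional
models of $Z_\pm$. We use Borel's formula, \cite[Chap.\ XIII]{Bo}: if
$\Gamma$ acts smoothly and without fixed points on a manifold which is
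a mod 2 homology sphere of dimension $d-1$, then the fixed point set
of each subgroup $\Gamma'$ of index two is a mod 2 homology sphere of
some dimension $d(\Gamma')-1\geq-1$, and $d=\sum d(\Gamma')$. In our
case only the pointwise stabilizers of the $n$ coordinate axes have
fixed points. Their fixed point sets $Z_\pm^j$ are the twisted spaces
for the restrictions of $H$ to the axes. So
\[
\iota(Z_\pm)=\sum_{j=1}^n\iota(Z_\pm^j).
\]
In one degree of freedom every twisted chord is non-degenerate. By the
previous paragraph, $\iota(Z_+^j)>\iota(Z_-^j)$ whenever $t$ is an odd
multiple of the half-period of the $j$th axial orbit. This again gives
\eqref{eq:twisted}.

\smallskip
\emph{Step 2.} Next we show that $|\CX|=n$ and $\ell_{\max}=0$. Fix
$\epsilon<\epsilon_0/3$. Since there are finitely many brake orbits
and a linear flow on a torus is uniformly recurrent, there is a
relatively dense set of times $t$ such that every half-period $B_x$
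has a multiple in $(t-\epsilon,t)$. For such $t$, the time
$t-\epsilon$ and all points of $[t,t+\epsilon]$ are regular. When $r$
is large, we can choose $t$ so that $[t-\epsilon,t]\subset2^rI$. By
\eqref{eq:jump},
\[
\nu(t)-\nu(t-\epsilon)\geq|\CX|\geq n.
\]
By Proposition \ref{prop:torsion}, both inequalities are equalities
and $\ell(t)=0$. Now \eqref{eq:stable} gives $\ell_{\max}=0$.

\smallskip
\emph{Step 3.} It follows that $Y_{a,t}$ is a homology sphere for
every regular $t>0$. By \eqref{eq:morse}, there are then at most two
non-degenerate chords of any given time.

In the setting of Theorem \ref{thm:even}, the equality $|\CX|=n$ means
that one of the given orbits, say $y$, is not symmetric. Then $y$ and
$-y$ are distinct and together carry four non-degenerate chords of
time $B_y$, which is impossible.

In the setting of Theorem \ref{thm:uncond}, let $y$ be the given
non-axial orbit and $q$ one of its real points. The coordinate axes
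are invariant under the flow, so $q$ has at least two non-zero
coordinates. Its $\Gamma$-orbit thus contains at least four points,
and a non-degenerate chord of time $B_y$ starts at each of them. This
is again impossible, and both theorems are proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
We may assume that there are finitely many brake orbits. By Theorem
\ref{thm:even}, it suffices to find $n$ symmetric ones. In the
unconditional case these are the axial orbits.

In the pinched case we use the classical argument; cf.\
\cite{Gir,BLMR}. On $\Sigma$ we have $|\nabla H|\leq2/r$. For a closed
orbit of period $A$, Wirtinger's inequality gives
\[
2A=\int_0^A\langle-i\dot z,z\rangle\,ds
\leq\frac{A}{2\pi}\int_0^A|\dot z|^2\,ds\leq\frac{2A^2}{\pi r^2}.
\]
Hence $B_x\geq\pi r^2/2$ for all $x$. Choose
$t\in(\pi R^2/4,\,3\pi r^2/4)$ which is not the time of a twisted
chord. Since $H\geq|z|^2/R^2$, the twisted functional of time $t$ is
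negative on the sum of the negative space of $\Psi_0$ and the
eigenspace with $j=1/2$. Thus
$\iota(Y'_{a,t})\geq\iota(Y'_{a,0})+n$. By the Morse inequalities in
projective space, there are at least $n$ pairs $\pm z$ of twisted
chords of time less than $t$. As $3B_x/2>t$, each symmetric orbit
carries at most one of these pairs.
\end{proof}

\begin{Remark}
\label{rmk:final}
The inequality $|\CX|\geq n$ enters the proof only in Step 2. If there
were just $m<n$ symmetric orbits, all strongly non-degenerate, we
could conclude only that $\hh^{n-m}$ annihilates the torsion at the
time $t$ chosen there. This does not rule out additional non-symmetric
orbits. We do not know whether this case can occur on a star-shaped
hypersurface with finitely many brake orbits.
\end{Remark}

\end{document}
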